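\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\title{Nonlinear Kolmogorov widths of Sobolev classes and finite-dimensional balls for libraries of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the order of Temlyakov's nonlinear Kolmogorov widths of Sobolev classes of non-limiting smoothness, jointly in the dimension of the approximating subspaces and in their number. We also find the order of these widths for the ball of $l_p^N$ in $l_q^N$, $q<\infty$.
\end{abstract}

\section{Introduction}

This paper determines how much is gained in the approximation of a Sobolev class if one fixed subspace is replaced by a library of $M$ subspaces, from which each function may choose.

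\begin{Def}
Let $X$ be a normed space, $A\subset X$, and $n,M\in\N$. The nonlinear Kolmogorov width, or library width, of $A$ is
$$
d_n(A,X;M)=\inf_{L_1,\dots,L_M}\ \sup_{x\in A}\ \min_{1\le j\le M}\dist_X(x,L_j),
$$
where the $L_j$ are linear subspaces of $X$ of dimension at most $n$.
\end{Def}

For $M=1$ this is the Kolmogorov width $d_n(A,X)$. Throughout the paper
$$
h=\log(eM)\ge 1,
$$
and logarithms are natural. We write $B_p^N$ for the unit ball of the real space $l_p^N$ and $s'=s/(s-1)$. The class $W_p^r$ consists of the functions on $[0,1]^d$ with $\|f\|_{L_p}+\|\nabla^rf\|_{L_p}\le1$. The constants implied by $\lesssim$ and $\asymp$ depend only on $p,q,r,d$.

The orders of the Kolmogorov widths of balls and Sobolev classes are classical. The hardest case, $p<q$ and $q>2$, goes back to Kashin \cite{Ka} and Gluskin \cite{Gl1,Gl2}; see \cite{Vy} for classes on domains. The entropy numbers were found by Birman and Solomyak \cite{BS} for Sobolev classes and by Sch\"utt \cite{Sc} for balls.

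Library widths were introduced by Temlyakov \cite{Te1}. He studied libraries of sizes $K^n$ and $n^{an}$ and obtained lower estimates by comparison with entropy numbers; see also \cite{Te2,PW}. Libraries are used in model reduction \cite{BC}, where their size is a principal cost, so smaller values of $M$ are of interest. For these the comparison with entropy gives only the lower bound $n^{-r/d}$, and the span of the whole library gives only $d_{nM}(W_p^r,L_q)$. To our knowledge, the order in the range $1\ll\log M\ll n$, where linear approximation turns into nonlinear approximation, has not been determined.

Put $\delta=\frac rd-\frac1p+\frac1q$. For $p<q$ let
$$
\lambda=\min\Big\{1,\ \frac{1/p-1/q}{1/2-1/q}\Big\}\ \text{ if }q>2,\qquad \lambda=1\ \text{ if }q\le2 .
$$
Define
$$
\theta=\begin{cases}
r/d, & p\ge q,\\
\delta, & p<q\le 2,\\
\min\big\{\delta+\lambda\big(\frac12-\frac1q\big),\ \frac{q\delta}2\big\}, & p<q,\ q>2 .
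\end{cases}
$$

\begin{Trm}\label{main}
Let $r,d\in\N$, $1\le p,q\le\infty$ and $\delta>0$. If $p<q$ and $2<q<\infty$, suppose also that $\delta\ne\lambda/q$. Then for all $n,M\in\N$
$$
d_n(W_p^r,L_q;M)\asymp h^{-r/d}\Big(1+\frac nh\Big)^{-\theta}.
$$
\end{Trm}

We compare this with earlier results. For $M=1$ we recover the classical order $n^{-\theta}$. For $h\ge n$ we get $h^{-r/d}$, which agrees with the orders in \cite{Te1}. The new range is $1\ll h\ll n$. There the theorem says that
$$
d_n(W_p^r,L_q;M)\asymp h^{-r/d}\,d_{\lceil n/h\rceil}(W_p^r,L_q).
$$
Thus an optimal library is no better than splitting the cube adaptively into about $h$ pieces and using a linear space on each piece.

Suppose that $\theta<r/d$. A library with $M=n^b$, $b>0$, then improves on one subspace by a factor of order exactly $(\log n)^{r/d-\theta}$. For $M\approx\exp(n^\beta)$, $0<\beta<1$, the order is $n^{-(1-\beta)\theta-\beta r/d}$. The nonlinear rate $n^{-r/d}$ is reached if and only if $\log M\gtrsim n$.

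The limiting smoothness $\delta=\lambda/q$ is also excluded in the classical estimates that we use, and we do not settle it.

The lower estimate in Theorem \ref{main} follows from Theorem \ref{balls}, which gives the order of $d_n(B_p^N,l_q^N;M)$ for $q<\infty$, $n\le N/2$ and every $M$. Its proof starts from Gluskin's averaging argument \cite{Gl1}, which shows that a typical sparse vector is far from a given subspace. Against a library we need the exceptional vectors to have probability less than $1/M$. We obtain this from a Poisson-type tail estimate, which also produces the correct logarithmic factor. The upper estimates rest on the adaptive partitions of \cite{BS}.

\section{Preliminary results}

For a bounded linear operator $T:X\to Y$ we have
\begin{equation}\label{op}
d_n(TA,Y;M)\le\|T\|\,d_n(A,X;M).
\end{equation}
If $A$ is covered by $M$ balls of radius $\varepsilon$, then $d_n(A,X;M)\le\varepsilon$: take the lines through their centres.

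\begin{trma}[\cite{Ka,Gl2}]\label{KG}
Let $1\le p<q<\infty$ and $q>2$. Then
$d_m(B_p^N,l_q^N)\lesssim\min\{1,\,N^{1/q}m^{-1/2}\}^\lambda$ for all $m,N\in\N$.
\end{trma}

\begin{trma}[\cite{Sc}]\label{Sch}
Let $1\le p<q<\infty$ and $h\le N$. Then $B_p^N$ can be covered by $M$ balls of $l_q^N$ of radius
$\lesssim\big(1+\frac{h}{\log(2+N/h)}\big)^{1/q-1/p}$.
\end{trma}

\begin{trma}[\cite{BS,Vy}]\label{Sob}
Under the hypotheses of Theorem \ref{main}, $d_m(W_p^r,L_q)\asymp m^{-\theta}$. Moreover, $W_p^r$ can be covered by $M$ balls of $L_q$ of radius $\lesssim h^{-r/d}$.
\end{trma}

The next statement is the tail bound for self-bounding functions, specialized to suprema of nonnegative sums.

\begin{trma}[\cite{BLM}]\label{tail}
Let $\eta_1,\dots,\eta_k$ be independent random variables taking finitely many values. Let $Z=\sup_{t}\sum_{j=1}^k f_{t,j}(\eta_j)$, where $0\le f_{t,j}\le1$. Then $\Prob(Z\ge u)\le(e\,\E Z/u)^u$ for all $u>0$.
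\end{trma}

The following lemma is due to Birman and Solomyak \cite{BS}. We include its short proof.

\begin{Lem}\label{part}
Let $\alpha>0$. There is $C_0=C_0(\alpha,d)$ such that for every $K\in\N$ there exists a family of at most $e^{C_0K}$ partitions of $[0,1)^d$, each into at most $C_0K$ dyadic cubes, with the following property. For every measure $\mu$ of mass at most $1$, some partition of the family satisfies
$$
|\Delta|^\alpha\mu(\Delta)\le K^{-1-\alpha}\quad\text{for all its cubes }\Delta .
$$
\end{Lem}

\begin{proof}
Starting from $[0,1)^d$, split every cube that violates the inequality into its $2^d$ children. At most $\min\{2^{ld},\,K^{1+\alpha}2^{-ld\alpha}\}$ cubes of side $2^{-l}$ are split. The sum of these numbers over $l$ is $O(K)$. So the resulting tree has $O(K)$ vertices. It is determined by one bit for each vertex, read in breadth-first order.
\end{proof}

\section{The distance from a sparse vector to a library}

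Fix $n,N\in\N$. For $1<s<\infty$ and real $k\ge1$ put
$$
\bar s=\max\{s,2\},\qquad
\Gamma_s(k)=\Big(\frac Nk\Big)^{1/\bar s}\Big(\frac{k}{n+k}\Big)^{1/2}.
$$
Differentiating $\log\Gamma_s(k)$ in $\log k$, we see that
\begin{equation}\label{lip}
|\log\Gamma_s(k)-\log\Gamma_s(\tilde k)|\le\tfrac12|\log(k/\tilde k)|.
\end{equation}

Both lemmas of this section use the same random vectors. For an integer $k\le N$ let $m=\lfloor N/k\rfloor$, and divide the first $mk$ coordinates into $k$ blocks of length $m$. Choose an index $i_j$ uniformly from the $j$-th block and a uniform sign $\epsilon_j$, all independently. Put
$$
x=\sum_{j=1}^ke_{i_j},\qquad \xi=\sum_{j=1}^k\epsilon_je_{i_j}.
$$
Projecting a subspace onto the first $mk$ coordinates does not increase its distance from $x$ or $\xi$. Hence we may work in $\R^{mk}$.

If $P$ is an orthogonal projection in $\R^{mk}$ and $2\le t<\infty$, then
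\begin{equation}\label{mom}
\E\|P\xi\|_2^2=\frac{\operatorname{rk}P}{m},\qquad
\E\|P\xi\|_t^t\le t^{t/2}\,\frac{\operatorname{rk}P}{m}.
\end{equation}
The equality holds because $\xi$ has covariance $I/m$. For the inequality, note that $\sum_jP_{l,i_j}^2\le P_{ll}\le1$. By Khintchine's inequality, the average of $|(P\xi)_l|^t$ over the signs is therefore at most $t^{t/2}\sum_jP_{l,i_j}^2$. It remains to sum over $l$ and average over the indices.

\begin{Lem}\label{poisson}
Let $1<s<\infty$. Put
$$
\gamma=\min\{1,2/s'\},\qquad \kappa=\max\{2,s'\}^{1/2},\qquad G=(100\kappa)^{2/\gamma}.
$$
Suppose that $k\in\N$, $\Gamma_s(k)\ge G$ and $\log M\le\frac\gamma4k\log\Gamma_s(k)$. Then for any $M$ subspaces of $\R^N$ of dimension at most $n$ there is a vector in $\{0,1\}^N$ with $k$ ones whose $l_s$-distance from each of them exceeds $\frac14k^{1/s}$.
\end{Lem}

Note that $\gamma$ and $G$ do not depend on $s$ for $s\ge2$.

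\begin{proof}
Since $\Gamma_s(k)>1$, we have $k\le N$. Put
$$
g=m^{1/\bar s}\Big(\frac k{n+k}\Big)^{1/2}\ge\frac{\Gamma_s(k)}{\sqrt2}.
$$
Fix a subspace $L\subset\R^{mk}$ with $\dim L\le n$, and let $P$ be the orthogonal projection onto $L$. Define
$$
Y=\{y\in L:\|y\|_s\le2k^{1/s}\},\quad \varphi(t)=\min\{1,2|t|\},\quad
Z=\sup_{y\in Y}\sum_{j=1}^k\varphi(y_{i_j}).
$$
Suppose that $\|x-y\|_s\le\frac14k^{1/s}$ for some $y\in L$. Then $y\in Y$, and $|y_{i_j}|<\frac12$ for at most $2^{-s}k\le k/2$ indices $j$. Hence $Z\ge k/2$.

We now estimate $\E Z$. The function $\varphi$ is $2$-Lipschitz, so symmetrization and the contraction principle \cite{LT} give
\begin{equation}\label{sym}
\E Z\le\sup_{y\in Y}\E\sum_j\varphi(y_{i_j})+4\,\E\sup_{y\in Y}\langle P\xi,y\rangle .
\end{equation}
For $y\in Y$, H\"older's inequality yields
$$
\E\sum_j\varphi(y_{i_j})\le\frac2m\|y\|_1\le4km^{-1/s}\le4kg^{-\gamma}.
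$$
In the last step we used $g\le m^{1/s}$ for $s\ge2$, and $g^{2/s'}\le m^{1/s'}\le m^{1/s}$ for $s<2$.

If $s\ge2$, then $\|y\|_2\le2k^{1/2}m^{1/2-1/s}$ on $Y$. By \eqref{mom},
$$
\E\sup_{y\in Y}\langle P\xi,y\rangle\le2\sqrt{kn}\,m^{-1/s}\le2k/g .
$$
If $s<2$, then $g^2=mk/(n+k)$. By \eqref{mom} with $t=s'$,
$$
\E\sup_{y\in Y}\langle P\xi,y\rangle\le2k^{1/s}\sqrt{s'}\Big(\frac nm\Big)^{1/s'}
=2\sqrt{s'}\,k\Big(\frac n{mk}\Big)^{1/s'}\le2\kappa kg^{-\gamma}.
$$
In both cases \eqref{sym} gives $\E Z\le12\kappa kg^{-\gamma}$. By Theorem \ref{tail},
$$
\Prob\big(\dist_{l_s}(x,L)\le\tfrac14k^{1/s}\big)\le\big(24e\kappa g^{-\gamma}\big)^{k/2}
\le\big(93\kappa\,\Gamma_s(k)^{-\gamma}\big)^{k/2}<\Gamma_s(k)^{-\gamma k/4}\le\frac1M .
$$
A union bound over the library finishes the proof.
\end{proof}

The next lemma covers subspaces of proportional dimension. Testing against the orthogonal projection of the random vector itself is a known device for widths in $l_s$, $s\le2$; compare \cite{MR}.

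\begin{Lem}\label{prop}
Let $1<s\le2$. There are $c_s,C_s>0$ with the following property. If $n\le N/2$, $k\in\N$ and $C_sh\le k\le N/3$, then for any $M$ subspaces of $\R^N$ of dimension at most $n$ there is a vector in $\{0,\pm1\}^N$ with $k$ nonzero coordinates whose $l_s$-distance from each of them exceeds $c_sk^{1/s}$.
\end{Lem}

\begin{proof}
Here $mk\ge2N/3$, so $n\le\frac34mk$. Fix $L\subset\R^{mk}$ with $\dim L\le n$. Let $Q$ be the orthogonal projection onto $L^\perp$, and put $D(\xi)=\dist_{l_s}(\xi,L)$. Then $\|Q\xi\|_2^2=\langle\xi,Q\xi\rangle\le D(\xi)\|Q\xi\|_{s'}$. By \eqref{mom} and H\"older's inequality,
$$
k/4\le(\E D^s)^{1/s}\sqrt{s'}\,k^{1/s'} .
$$
Thus $\E D^s\ge bk$, where $b=(4\sqrt{s'})^{-s}$. Since $D^s\le k$, the event $B=\{D\ge\beta k^{1/s}\}$ with $\beta=(b/2)^{1/s}$ has probability at least $b/2$.

Let $A=\{D\le\frac\beta2k^{1/s}\}$. Changing $\xi$ in $j$ blocks changes $D$ by at most $2j^{1/s}$. So a point of $A$ and a point of $B$ differ in at least $\varepsilon k$ blocks, where $\varepsilon=(\beta/4)^s$. The bounded differences inequality, applied to the Hamming distance from $A$, gives $\Prob(A)\Prob(B)\le e^{-\varepsilon^2k}$. Hence $\Prob(A)\le\frac2be^{-\varepsilon^2k}$, which is less than $1/M$ if $C_s$ is large. Take $c_s=\beta/2$ and use a union bound.
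\end{proof}

\section{Library widths of finite-dimensional balls}

\begin{Trm}\label{balls}
Let $1\le p\le\infty$, $1\le q<\infty$, $1\le n\le N/2$ and $M\in\N$.
\begin{enumerate}
\item If $p\ge q$ or $h\ge N$, then
$d_n(B_p^N,l_q^N;M)\asymp M^{-\frac1{N-n}}N^{\frac1q-\frac1p}$.
\item If $p<q$ and $h\le N$, then
$$
d_n(B_p^N,l_q^N;M)\asymp\Phi:=\Big(1+\frac h{\log(2+\Gamma)}\Big)^{\frac1q-\frac1p}\min\{1,\Gamma\}^\lambda,
$$
where $\Gamma=\Gamma_q(h)=(N/h)^{1/\max\{q,2\}}\big(h/(n+h)\big)^{1/2}$.
\end{enumerate}
\end{Trm}

For $M=1$, part 2 gives the orders of Kashin and Gluskin. For $h\ge n$ it gives the order of the entropy numbers.

\begin{Lem}\label{up}
Let $1\le p<q<\infty$ and $q>2$. There is $C_1=C_1(p,q)$ such that for $K,N,n\in\N$ with $n\ge C_1K$
$$
d_n\big(B_p^N,l_q^N;\lfloor e^{C_1K}\rfloor\big)\lesssim
K^{\frac1q-\frac1p}\Big(\big(N/K\big)^{1/q}\big(K/n\big)^{1/2}\Big)^\lambda .
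$$
\end{Lem}

\begin{proof}
By \eqref{op} we may assume that $N$ is a power of $2$. Identify the coordinates with the dyadic intervals of length $1/N$. For $x\in B_p^N$, spread the mass $|x_i|^p$ uniformly over the $i$-th interval. Apply Lemma \ref{part} with $d=1$ and $\alpha=p\lambda/q$, and put $C_1=C_0$. Merge the intervals shorter than $1/N$ into single coordinates.

We obtain one of at most $e^{C_1K}$ partitions of $\{1,\dots,N\}$ into at most $C_1K$ sets $I$. Each $I$ is a singleton or satisfies
$$
\|x|_I\|_p\le K^{-1/p}\Big(\frac N{K|I|}\Big)^{\lambda/q}.
$$
Let $m=\lfloor n/(C_1K)\rfloor\ge1$. On a singleton use the coordinate line. On any other set $I$ use a subspace of dimension at most $m$ given by Theorem \ref{KG}. The direct sum of these spaces has dimension at most $n$ and depends only on the partition. The error on each $I$ is $\lesssim K^{-1/p}(N/K)^{\lambda/q}m^{-\lambda/2}$. Summing the $q$-th powers proves the lemma.
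\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Write $w=d_n(B_p^N,l_q^N;M)$.

\medskip
\noindent{\it Proof of the upper estimate in part 1.}
We have $w\lesssim N^{1/q-1/p}$, by H\"older's inequality if $p\ge q$ and by Theorem \ref{Sch} otherwise. It remains to treat large $M$.

Let $N'=N-n+1$ and $0<\varepsilon\le1$. By comparison of volumes, the unit sphere of $l_p^{N'}$ has an $\varepsilon$-net of cardinality at most
$$
\big((1+\varepsilon/2)^{N'}-(1-\varepsilon/2)^{N'}\big)(2/\varepsilon)^{N'}\le C^N\varepsilon^{-(N-n)} .
$$
Each $l_p$-ball of radius $\varepsilon$ is covered by at most $e^N$ balls of $l_q^{N'}$ of radius $\lesssim\varepsilon N^{1/q-1/p}$. In total we get at most $(C_2/\varepsilon)^{N-n}$ centres $z$. The library of the subspaces $\R^{n-1}\oplus\R z$ has error $\lesssim\varepsilon N^{1/q-1/p}$. Take $\varepsilon=C_2M^{-1/(N-n)}$ if this number is at most $1$. Otherwise the first bound suffices.

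\medskip
\noindent{\it Proof of the upper estimate in part 2.}
If $h\ge n$, then $\Gamma\asymp(N/h)^{1/\bar q}$, and Theorem \ref{Sch} applies. So let $h<n$, and fix a small constant $c=c(p,q)\in(0,1/2)$. If $h<1/c$, one subspace is enough: use Theorem \ref{KG} for $q>2$ and the bound $w\le1$ for $q\le2$. Hence we may assume that $h\ge1/c$. In particular $e^{h/2}\le M$.

Suppose that $\Gamma<1$. Then $q>2$, because for $q\le2$ we have $\Gamma^2=N/(n+h)\ge1$. Lemma \ref{up} with $K=\lfloor ch\rfloor$ gives $w\lesssim h^{1/q-1/p}\Gamma^\lambda\asymp\Phi$.

Suppose that $\Gamma\ge1$, and put $k=\lfloor ch/\log(2+\Gamma)\rfloor$. If $k=0$, then $w\le1\lesssim\Phi$. Otherwise divide the coordinates into $\lceil N/t\rceil$ blocks of length at most $t=\lfloor(n/k)^{\bar q/2}\rfloor$. For $x\in B_p^N$ select $\min\{k,\lceil N/t\rceil\}$ blocks that contain its $k$ largest coordinates in absolute value. The rest of $x$ has $l_q$-norm at most $k^{1/q-1/p}$. Since $k\le h<n$,
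$$
\frac N{tk}\le2\,\frac Nk\Big(\frac kn\Big)^{\bar q/2}\le2\,\frac Nh\Big(\frac hn\Big)^{\bar q/2}\le2(\sqrt2\,\Gamma)^{\bar q}.
$$
So the number of selections is at most $\big(e(1+\frac N{tk})\big)^k\le\exp(Ck\log(2+\Gamma))$, with $C=C(q)$.

If $q\le2$, the selected blocks contain at most $kt\le n$ coordinates, and we use their span. If $q>2$, we apply Lemma \ref{up} on them, with $kt$ in place of $N$ and $K=k$. The error is $\lesssim k^{1/q-1/p}$, because $t^{1/q}(k/n)^{1/2}\le1$. For small $c$ the whole library has at most $e^{h/2}\le M$ members. Thus $w\lesssim k^{1/q-1/p}\asymp\Phi$.

\medskip
\noindent{\it Proof of the lower estimate in part 1.}
We show that for all $p$ and $M$
\begin{equation}\label{vol}
w\gtrsim M^{-\frac1{N-n}}N^{\frac1q-\frac1p}.
\end{equation}
Let $R=N^{1/q}$. Suppose that a library approximates the cube $B_\infty^N$ in $l_q^N$ within $\varepsilon R$, where $\varepsilon\le1$. The approximants lie in the sets $L_j\cap2RB_q^N$, and each of these is covered by $(5/\varepsilon)^n$ balls of radius $\varepsilon R$. Also $\operatorname{vol}(RB_q^N)\le\operatorname{vol}(NB_1^N)\le(2e)^N$. Therefore
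$$
2^N\le M(5/\varepsilon)^n(4e\varepsilon)^N ,
$$
so $\varepsilon\gtrsim M^{-1/(N-n)}$. Since $N^{-1/p}B_\infty^N\subset B_p^N$, this proves \eqref{vol}.

\medskip
\noindent{\it Proof of the lower estimate in part 2.}
Let $\gamma$ and $G$ be the constants of Lemma \ref{poisson} for $s=q$. If an integer $k$ satisfies the hypotheses of that lemma with $s=q$, then dividing the resulting vector by $k^{1/p}$ gives
\begin{equation}\label{low}
w\ge\tfrac14k^{1/q-1/p}.
\end{equation}
Put $a=\frac12(2G^2)^{-\bar q}$. We distinguish three cases.

\smallskip
{\bf Case 1:} $\Gamma\ge G^2$. Take $k=\lceil8h/(\gamma\log\Gamma)\rceil$. Since $\gamma\log\Gamma\ge8$, we have $h/\log\Gamma\le k\le2h$. By \eqref{lip},
$$
\Gamma_q(k)\ge\Gamma/\sqrt{\log\Gamma}\ge\sqrt\Gamma\ge G,
\qquad\text{and hence}\qquad \tfrac\gamma4k\log\Gamma_q(k)\ge h .
$$
Now \eqref{low} gives $w\gtrsim\Phi$.

\smallskip
In the remaining cases $\Gamma<G^2$, so that $\Phi\asymp h^{1/q-1/p}\Gamma^\lambda$.

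\smallskip
{\bf Case 2:} $n+h\ge aN$. Then $\Gamma\asymp(h/N)^{1/2-1/\bar q}$. If $p\ge2$, then $\Phi\asymp N^{1/q-1/p}$, and \eqref{vol} applies.

If $p<2$, put $s=\min\{q,2\}$ and $k=\lceil C_sh\rceil$. Then $\Phi\asymp N^{1/q-1/s}h^{1/s-1/p}$. When $k>N/3$, we have $h\asymp N$ and use \eqref{vol} again. When $k\le N/3$, Lemma \ref{prop} and H\"older's inequality give
$$
w\ge c_sN^{1/q-1/s}k^{1/s-1/p}\gtrsim\Phi .
$$

\smallskip
{\bf Case 3:} $n+h<aN$. For $q\le2$ this would imply $\Gamma\ge a^{-1/2}\ge G^2$. So $q>2$ and $\gamma=1$. Put $k_0=\lceil h\rceil$; then $n+k_0\le2aN$. Since $\log G\ge4$, the condition on $M$ in Lemma \ref{poisson} holds whenever $s\ge2$, $k\ge k_0$ and $\Gamma_s(k)\ge G$.

If $\Gamma_q(k_0)\ge G$, then \eqref{low} with $k=k_0$ gives the result. Assume that $\Gamma_q(k_0)<G$.

Let $p\le2$, so that $\lambda=1$. We pass to an intermediate exponent, as is done for ordinary widths in \cite{Gl1,Va}. We have $\Gamma_2(k_0)\ge(2a)^{-1/2}\ge G$, so $\Gamma_s(k_0)=G$ for some $s\in[2,q)$. Lemma \ref{poisson} in $l_s^N$ and H\"older's inequality give
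$$
w\ge\tfrac14N^{1/q-1/s}k_0^{1/s-1/p}
=\tfrac14k_0^{1/q-1/p}\,\frac{\Gamma_q(k_0)}{G}\gtrsim h^{1/q-1/p}\,\Gamma .
$$

Let $p>2$. For $n\le k\le2aN$ we have $\Gamma_q(k)\ge(2a)^{-1/q}/\sqrt2\ge G$. Hence $k_0<n$, and there is a least integer $k\in(k_0,n]$ with $\Gamma_q(k)\ge G$. By \eqref{lip}, $\Gamma_q(k)\le\sqrt2\,G$. Since $h\le k\le n$,
$$
1\asymp\Gamma_q(k)\asymp\Gamma\cdot(k/h)^{1/2-1/q}.
$$
Therefore $k^{1/q-1/p}\asymp h^{1/q-1/p}\Gamma^\lambda$, and \eqref{low} completes the proof.
\end{proof}

\section{Library widths of Sobolev classes}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=1+n/h$.

\medskip
\noindent{\it Proof of the upper estimate.}
If $h\ge n$, we use the covering from Theorem \ref{Sob}. If $h<n$, and either $p\ge q$ or $h$ is bounded by a constant, the estimate for one subspace in Theorem \ref{Sob} suffices. It remains to consider $p<q$ and $1/c\le h<n$, where $c\in(0,1/2)$ is a small constant.

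{\bf Step 1.} Let $m_0$ be the dimension of the space of polynomials of degree less than $r$, and let $m\ge2m_0$. Combine Theorem \ref{Sob} with the Poincar\'e inequality, add the polynomials to the approximating space, and rescale. For every cube $\Delta$ this gives a subspace $L_\Delta\subset L_q(\Delta)$ of dimension at most $m$ such that
\begin{equation}\label{loc}
\dist_{L_q(\Delta)}(f,L_\Delta)\lesssim m^{-\theta}|\Delta|^\delta\|\nabla^rf\|_{L_p(\Delta)} .
\end{equation}

{\bf Step 2.} Let $K=\lfloor ch\rfloor$, and take the family of partitions from Lemma \ref{part} with $\alpha=p\delta$. Put $m=\lfloor n/(C_0K)\rfloor$. For small $c$ we have $m\ge2m_0$ and $e^{C_0K}\le e^{h/2}\le M$. Also $m\asymp\nu$. To each partition assign the direct sum of the spaces $L_\Delta$. Its dimension is at most $n$.

Given $f\in W_p^r$, choose the partition for the measure $|\nabla^rf|^p\,dx$. On each of its cubes
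$$
|\Delta|^\delta\|\nabla^rf\|_{L_p(\Delta)}\le K^{-1/p-\delta}=K^{-r/d-1/q}.
$$
There are at most $C_0K$ cubes. By \eqref{loc}, the total error is $\lesssim K^{-r/d}m^{-\theta}\asymp h^{-r/d}\nu^{-\theta}$.

\medskip
\noindent{\it Proof of the lower estimate.}
First let $q<\infty$. Fix $\psi\in C_0^\infty((0,1)^d)$ with integral $1$. For $N=l^d$, $l\in\N$, divide $[0,1]^d$ into $N$ equal cubes $\Delta_i$, and let $\psi_i$ be $\psi$ transferred to $\Delta_i$ by translation and dilation. Put
$$
Jx=\sum_ix_i\psi_i,\qquad (Tf)_i=N\int_{\Delta_i}f\,dx .
$$
Then $TJ$ is the identity, $J(B_p^N)\subset CN^{r/d-1/p}W_p^r$, and $\|T:L_q\to l_q^N\|\le N^{1/q}$. By \eqref{op},
\begin{equation}\label{disc}
d_n(W_p^r,L_q;M)\gtrsim N^{-\delta}d_n(B_p^N,l_q^N;M).
\end{equation}

Let $N$ be the least $d$-th power with $N\ge2h\nu=2(n+h)$. If $p\ge q$, part 1 of Theorem \ref{balls} bounds the right-hand side of \eqref{disc} from below by $N^{-r/d}\asymp h^{-r/d}\nu^{-r/d}$, up to a constant. If $p<q$, then $\Gamma\asymp\nu^{1/\bar q-1/2}\le1$, and part 2 gives
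$$
d_n(W_p^r,L_q;M)\gtrsim(h\nu)^{-\delta}h^{1/q-1/p}\nu^{-\lambda(1/2-1/\bar q)}
=h^{-r/d}\nu^{-\delta-\lambda(1/2-1/\bar q)}.
$$
If $p<q$ and $q>2$, we may also take for $N$ the least $d$-th power with $N\ge2h\nu^{q/2}$. Then $\Gamma\asymp1$, and
$$
d_n(W_p^r,L_q;M)\gtrsim(h\nu^{q/2})^{-\delta}h^{1/q-1/p}=h^{-r/d}\nu^{-q\delta/2}.
$$
Together these bounds give $h^{-r/d}\nu^{-\theta}$.

Finally, let $q=\infty$. Then $\theta=\frac rd-\max\{0,\frac1p-\frac12\}$, which is also the exponent for the target space $L_2$. Since $\|\cdot\|_{L_2}\le\|\cdot\|_{L_\infty}$, the lower estimate follows from the case $q=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} M.Sh. Birman, M.Z. Solomyak, Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$, Mat. Sb. 73(115) (1967), 331--355.
\bibitem{BC} A. Bonito, A. Cohen, R. DeVore, D. Guignard, P. Jantsch, G. Petrova, Nonlinear methods for model reduction, ESAIM Math. Model. Numer. Anal. 55 (2021), 507--531.
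\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, A sharp concentration inequality with applications, Random Structures Algorithms 16 (2000), 277--292.
\bibitem{Gl1} E.D. Gluskin, On some finite-dimensional problems of the theory of diameters, Vestn. Leningr. Univ. 13 (1981), 5--10.
\bibitem{Gl2} E.D. Gluskin, Norms of random matrices and diameters of finite-dimensional sets, Mat. Sb. 120(162) (1983), 180--189.
\bibitem{Ka} B.S. Kashin, Diameters of some finite-dimensional sets and classes of smooth functions, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334--351.
\bibitem{LT} M. Ledoux, M. Talagrand, Probability in Banach Spaces, Springer, Berlin, 1991.
\bibitem{MR} Yu.V. Malykhin, K.S. Ryutin, Widths and rigidity of unconditional sets and random vectors, Izv. Math. 89 (2025).
\bibitem{PW} G. Petrova, P. Wojtaszczyk, On the entropy numbers and the Kolmogorov widths, preprint, 2022.
\bibitem{Sc} C. Sch\"utt, Entropy numbers of diagonal operators between symmetric Banach spaces, J. Approx. Theory 40 (1984), 121--128.
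\bibitem{Te1} V.N. Temlyakov, Nonlinear Kolmogorov widths, Math. Notes 63 (1998), 785--795.
\bibitem{Te2} V.N. Temlyakov, An inequality for the entropy numbers and its application, J. Approx. Theory 173 (2013), 110--121.
\bibitem{Va} A.A. Vasil'eva, Kolmogorov and linear widths of the weighted Besov classes with singularity at the origin, J. Approx. Theory 167 (2013), 1--41.
\bibitem{Vy} J. Vyb\'iral, Widths of embeddings in function spaces, J. Complexity 24 (2008), 545--570.
\end{thebibliography}
\end{document}
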